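\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
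\newcommand{\ul}{\underline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Submodules of localized imaginary Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible weight modules of the infinite rank Weyl algebra stay irreducible over $A_1^{(1)}$ under the first free field realization. For an arbitrary affine Kac-Moody algebra, we describe all submodules of twisted localizations of imaginary Verma modules at commuting real roots whose span contains no imaginary root. For linearly independent roots this gives an explicit irreducibility criterion.
\end{abstract}
\maketitle

\section{Introduction}

Imaginary Verma modules go back to Jakobsen and Kac \cite{JK}. They are irreducible exactly when the central charge is nonzero \cite{F}, and this was extended to modules induced from more general Heisenberg modules in \cite{BBFK}, \cite{FK}, \cite{GKMOS}. For $A_1^{(1)}$ they are realized by differential operators in variables $x_n$, $n\in\Z$, and $y_m$, $m>0$, see \cite{JK}, \cite{BF}. This first free field realization depends on a weight $J$ and a central charge $K$, and it makes sense on many other modules of the Weyl algebra.

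The irreducible weight modules of that Weyl algebra were classified in \cite{FGMz}. Futorny, Grantcharov and Martins \cite{FGM} began the study of which of them remain irreducible over $A_1^{(1)}$. They treated localization at one variable $x_i$, with exponent $z$, and at finitely many $y_m$, and found the criterion $J-iK-z\notin\Z$. An analog for an extended affine Lie algebra, again for one variable, is proved in \cite{LLW}. In higher rank, twisting at a root of a Levi factor commutes with parabolic induction \cite{GKMOS}, which gives access to one root with simple finite part. We know of no earlier criterion for the other roots or for several roots, and of no description of the submodules in the reducible cases.

Our first result completes the answer for $A_1^{(1)}$. The criterion of \cite{FGM} holds for every irreducible module in the $y$-variables. On the other hand, once two of the $x_n$ are localized, the module is never irreducible, however generic the parameters are. It is then not finitely generated and has no irreducible submodule.

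Our second result holds for every affine Lie algebra $\g$, twisted or not. Let $X$ be the flag variety of the degree zero part of $\g$ in a loop realization. Convolution with an imaginary Verma module turns twisted $D$-modules on $X$ into $\g$-modules. We prove that this functor is exact and induces a bijection on submodules. In contrast with the Beilinson-Bernstein theorem \cite{BB}, no dominance or regularity of the weight is needed when the central charge is nonzero. As a consequence we obtain all submodules of the twisted localization at commuting real roots whose span does not contain the imaginary root $\delta$, and a numerical irreducibility criterion when these roots are linearly independent. In particular, the reducible modules in the main theorem of \cite{FGM} have length exactly two.

The proof follows \cite{BB} in passing to a very ample twist and then coming back. The way back is different: the Casimir operator is replaced by commutators of elements of large opposite degrees. The numerical criterion is a form of the nonresonance condition of \cite{GKZ}, see also \cite{SW}. In rank greater than one we do not treat sets of roots whose span contains $\delta$, nor Heisenberg modules that are not smooth.

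Sections 2 and 3 contain notation and background. The two main theorems are stated in Section 4 and proved in Sections 5 and 6. Section 7 applies the second one to twisted localization.

\section{Notation and conventions}

We work over $\C$. Let $\s=\s_-\oplus\mathfrak t\oplus\s_+$ be a triangular decomposition of a finite-dimensional simple Lie algebra, and let $\sigma$ be an automorphism with $\sigma^r=1$ preserving the three summands. Let $\s_j$ be its eigenspace for $e^{2\pi\sqrt{-1}j/r}$, and put
$$\fL=\bigoplus_{j\in\Z}\s_j\otimes t^j,\qquad \tau=t^r,\qquad R=\C[\tau^{\pm1}].$$
A nonzero invariant form $(\,,)$ on $\s$ extends to an $R$-bilinear form $\langle\,,\rangle:\fL\times\fL\to R$. The affine Lie algebra is $\g=\fL\oplus\C c$ with
$$[\xi,\xi']=[\xi,\xi']_\fL+\langle t\partial_t\xi,\xi'\rangle_0\,c,$$
where the subscript $0$ denotes the constant term. We also view $\fL=\g/\C c$ as a $\g$-module. Every affine Kac-Moody algebra has the form $\g\oplus\C d$, with $d=t\partial_t$. We use $d$ only to define roots. When it acts, all our results hold for $\g\oplus\C d$ as well, because the submodules we construct are $d$-stable.

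Set
$$\n=\fL\cap\s_+[t^{\pm1}],\qquad \fH=(\fL\cap\mathfrak t[t^{\pm1}])\oplus\C c,\qquad \p=\fH\oplus\n,\qquad \p^0=\p\cap\fL.$$
The reductive algebra $\fl=\s_0$ has Cartan subalgebra $\h=\fl\cap\mathfrak t$, Borel subalgebra $\fb=\fl\cap\p$, and opposite nilradical $\fl_-$. Let $L$, $B$, $L_-$ be the corresponding connected subgroups of the adjoint group of $\s$. Then $X=L/B$ is a closed subvariety of the flag variety $Y$ of $\s$. We write $\cO=\cO_X$, $\Gamma=\Gamma(X,\cdot)$, and $X^\circ\cong L_-$ for the open cell. For a rational $B$-module $W$, the associated sheaf on $X$ is denoted by $\ul W$. All $\cO$-modules and $D$-modules are quasi-coherent. We use standard facts on $D$-modules from \cite{HTT}.

For $A_1^{(1)}$ we take $\s=\mathfrak{sl}_2$, $r=1$, $(e,f)=1$, and write $e_n=e\otimes t^n$, and similarly $h_n$, $f_n$.

\section{Preliminaries}

\subsection{Imaginary Verma modules}
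For a $\p$-module $W$ put $M(W)=U(\g)\otimes_{U(\p)}W$. We regard $\fH$-modules as $\p$-modules killed by $\n$. On an irreducible $\fH$-module $V$, the central elements $c$ and $\h$ act by a scalar $K$ and a weight $\lambda$. We call $V$ \emph{nondegenerate} in the following two cases.
\begin{itemize}
\item[(a)] $K\ne0$ and $V$ is smooth, that is, each vector is killed by the elements of $\fH$ of sufficiently large degree.
\item[(b)] $K=0$, $V$ is one-dimensional, the elements of nonzero degree act by zero, and $(\lambda,\alpha)\neq0$ whenever $\alpha$ is the restriction to $\h$ of a simple root of $\s$.
\end{itemize}
For the Fock module in (a), $M(V)$ is the imaginary Verma module. In case (b) it is the reduced imaginary Verma module.

\subsection{First free field realization}\label{fffr}
Let $\g$ be of type $A_1^{(1)}$ and fix $J,K\in\C$. Write $\partial_n=\partial/\partial x_n$ and $b_0=J$. If $K\ne0$, let $\cA$ be the Weyl algebra in the $x_n$ and $y_m$, and put $b_{-m}=y_m$, $b_m=2mK\,\partial/\partial y_m$ for $m>0$. If $K=0$, let $\cA$ be the Weyl algebra in the $x_n$ alone, and put $b_m=0$ for $m\ne0$. The realization \cite[\S3.2]{FGM} is given by $c\mapsto K$, $f_n\mapsto x_n$, and
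\begin{equation}\label{phi}
\begin{aligned}
h_n&\mapsto-2\sum_mx_{m+n}\partial_m+b_n,\\
e_n&\mapsto-\sum_{k,m}x_{k+m+n}\partial_k\partial_m+\sum_mb_{m+n}\partial_m+Kn\partial_{-n}.
\end{aligned}
\end{equation}
It defines a $\g$-action on any $\cA$-module in which each vector is killed by almost all $\partial_n$. For weight modules of $\cA$, this is exactly the condition that the sums be finite, and $h_0$ is then diagonalizable. If $V$ is a module for the Heisenberg algebra of the $b_n$, then $\C[\mathbf x]\otimes V=M(V)$.

Let $M$ be an irreducible $\cA$-module satisfying this condition. Each $\partial_n$ is either locally nilpotent or injective on $M$. Let $I$ be the finite set of those $n$ for which it is injective. For a finite set $F\supset I$, Kashiwara's lemma gives
\begin{equation}\label{kash}
M=\C[x_n:n\notin F]\otimes M_F,\qquad M_F=\bigcap_{n\notin F}\ker\partial_n.
\end{equation}

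\subsection{Twisted localization}
Let $\Sigma=\{\gamma_1,\dots,\gamma_s\}$ be a set of roots of $\n$ whose opposite root vectors $f_{\gamma_j}\in\g_{-\gamma_j}$ commute. Let $P$ be a module over the Weyl algebra in $x_1,\dots,x_s$, and let $M$ be a $\g$-module. Identifying $x_j$ with $f_{\gamma_j}$, put $P\otimes_\Sigma M=P\otimes_{\C[x_1,\dots,x_s]}M$. In multi-index notation, $\g$ acts on it by
\begin{equation}\label{tw}
\xi(p\otimes m)=\sum_{\mathbf k}\frac{(-\partial)^{\mathbf k}p}{\mathbf k!}\otimes\big((\ad f)^{\mathbf k}\xi\big)m.
\end{equation}
For $P=x^z\C[x_1^{\pm1},\dots,x_s^{\pm1}]$, $z\in\C^s$, this is Mathieu's twisted localization $\cD^z_\Sigma M$, see \cite{M}. It is the ordinary localization $\cD_\Sigma M$ twisted by an automorphism of the localized enveloping algebra.

\subsection{Convolution}\label{conv}
We recall a standard construction. Let $D_\lambda$ be the sheaf of twisted differential operators on $X$ obtained from $\cO\otimes U(\fl)$ by imposing $\xi+\lambda(\xi)=0$ for $\xi\in\ul\fb$. Let $M$ be an $\fl$-module such that $M\otimes\C_{-\lambda}$ is a rational $B$-module, and write $\ul M$ for the sheaf of the latter. Its sections are functions $\phi:L\to M$. The algebra $\fl$ acts on them by left translation, and also pointwise by $(\xi\phi)(g)=(\Ad g^{-1}\xi)\phi(g)$. The difference of the two actions makes $\ul M$ a left $D_\lambda$-module. For a right $D_\lambda$-module $\cF$ put
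$$\cF*M=\cF\otimes_{D_\lambda}\ul M.$$
If $M$ is a $\g$-module, the pointwise action of $\g$ commutes with $D_\lambda$, so $\g$ acts on $\cF*M$. For a rational $B$-module $W$ and a rational $L$-module $E$, we have
\begin{gather}
\cF*\Ind_\fb^\fl(W\otimes\C_\lambda)=\cF\otimes_\cO\ul W,\qquad \cF*(E\otimes M)=E\otimes(\cF*M),\label{c1}\\
\Gamma(X^\circ,\cF*M)=\Gamma(X^\circ,\cF)\otimes_{U(\fl_-)}M.\label{c2}
\end{gather}
In \eqref{c2}, $\fl_-$ acts through left invariant vector fields on $L_-$.

The module $M(W)$ has the filtration $F_j=U(\fl)U_j(\g)W$, where $U_j(\g)$ is the PBW filtration, and
\begin{equation}\label{filt}
F_j/F_{j-1}=\Ind_\fb^\fl(\Sym^j\q\otimes W),\qquad \q=\g/(\fl+\p).
\end{equation}
Hence $\ul{M(W)}$ is locally free over $D_\lambda$, and $\cF*M(W)$ is exact in both $\cF$ and $W$.

\section{Irreducibility of localized modules}

Our first theorem applies, in particular, to all irreducible weight $\cA$-modules on which \eqref{phi} is defined.

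\begin{theorem}\label{main1}
Let $(J,K)\ne(0,0)$, and let $M$ be an irreducible $\cA$-module in which each vector is killed by almost all $\partial_n$ and $h_0$ is diagonalizable. As a module over $A_1^{(1)}$, it has the following properties.
\begin{itemize}
\item[(i)] If $I=\emptyset$, then $M$ is irreducible.
\item[(ii)] If $I=\{i\}$ and $z$ is an eigenvalue of $x_i\partial_i$, then $M$ is irreducible if and only if $J-iK-z\notin\Z$.
\item[(iii)] If $|I|\ge2$, then $M$ is not finitely generated and has no irreducible submodule.
\end{itemize}
\end{theorem}

Part (i) is known for graded Heisenberg modules \cite{GKMOS}, and part (ii) extends \cite[Theorems 4.3, 6.3, 6.5]{FGM}. For $J=K=0$ the module is always reducible, see Remark \ref{zero}.

In the second theorem, $\g$ is any affine Lie algebra.

\begin{theorem}\label{main2}
Let $V$ be nondegenerate. The functor $\cF\mapsto\Gamma(\cF*M(V))$ from right $D_\lambda$-modules to $\g$-modules is exact. For every $\cF$, the map
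$$\cF'\mapsto\Gamma(\cF'*M(V))$$
is a bijection from the $D_\lambda$-submodules of $\cF$ to the $\g$-submodules of $\Gamma(\cF*M(V))$. In particular, the functor preserves irreducibility and length.
\end{theorem}

\section{Proof of Theorem \ref{main1}}

Every submodule is graded by the degree in the $x$-variables, since it is stable under $h_0$.

\subsection{The case $I=\emptyset$}
The next lemma is a variant of the key lemma of \cite{GKMOS}.

\begin{lemma}\label{heis}
Let $K\ne0$, and let $v_0,\dots,v_l$ be vectors in a module over the $b_n$. If $\sum_mb_{n+m}v_m=0$ for all $|n|\gg0$, then all $v_m$ are zero.
\end{lemma}
\begin{proof}
For $\mathbf n=(n_1,\dots,n_p)$ with large entries of one sign, put $\Delta(\mathbf n)=\det(b_{n_a+m-1})_{a,m=1}^p$, and put $\Delta(\emptyset)=1$. Say that $v$ has type $(p,p')$ if it is killed by $\Delta(\mathbf n)$ for all sufficiently positive $p$-tuples and for all sufficiently negative $p'$-tuples. By Cramer's rule each $v_m$ has type $(l+1,l+1)$.

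Suppose that a nonzero vector $v$ has type $(p,p')$, with $p+p'$ minimal. Then $p,p'\geq1$, and $v'=\Delta(\mathbf n')v\ne0$ for some very negative $(p'-1)$-tuple $\mathbf n'$. Take a $(p-1)$-tuple $\mathbf n$ with entries much larger than those of $-\mathbf n'$, and then take $N$ much larger still. Then
$$[\Delta(N,\mathbf n-1),\Delta(-N,\mathbf n'-1)]=2NK\,\Delta(\mathbf n)\Delta(\mathbf n'),$$
because $b_N$ and $b_{-N}$ are the only noncommuting entries. The left side kills $v$. Thus $v'$ has type $(p-1,p')$, a contradiction.
\end{proof}

By \eqref{kash}, $M=\C[\mathbf x]\otimes V$ with $V$ irreducible. Let $w$ be a nonzero homogeneous vector of least degree in a nonzero submodule. If this degree is zero, $w$ generates $M$. Otherwise, use that $e_nw=0$ for all $n$. For $|n|\gg0$ the variables $x_{k+m+n}$ that appear in $e_nw$ do not occur in $w$. Hence
$$\sum_{k+m=l}\partial_k\partial_mw=0\ \text{ for all } l,\qquad \sum_mb_{m+n}\partial_mw=0\ \text{ for }|n|\gg0.$$
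If $K\ne0$, Lemma \ref{heis} gives $\partial_mw=0$ for all $m$. If $K=0$, the first relation gives $0=e_nw=J\partial_{-n}w$ for all $n$. In both cases $w$ has degree zero, a contradiction. This proves (i).

\subsection{The case $I=\{i\}$}
The operator $x_i\partial_i$ is diagonalizable on $M_{\{i\}}$. Hence $M_{\{i\}}$ is the tensor product of an irreducible weight module of the first Weyl algebra and an irreducible Heisenberg module $V$. Put
$$\widetilde M=x_i^z\C[x_i^{\pm1}]\otimes_{\C[x_i]}M(V).$$
Then $M=\widetilde M$ if $z\notin\Z$, and $M=\widetilde M/M(V)$ if $z\in\Z$.

Let $\mu=J-iK$ and consider the $\mathfrak{sl}_2$-triple $e=e_{-i}$, $h=h_0-iK$, $f=f_i$. If $g$ is a polynomial in the $x_n$, $n\neq i$, homogeneous of degree $j$ and with coefficients in $V$, then
\begin{equation}\label{lead}
e(x_i^pg)=p(\mu+1-p-2j)\,x_i^{p-1}g+\text{terms with smaller }j,
\end{equation}
as in \cite{FGM}. So $h$ and the Casimir element $C=(h+1)^2+4fe$ are locally finite on $\widetilde M$.

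Suppose that $\mu-z\notin\Z$. Let $N\subset\widetilde M$ be the preimage of a nonzero submodule of $M$. Choose a joint generalized eigenvector $m\in N$ of $h$ and $C$ with nonzero image in $M$, and let $(p,j)$ label the leading term of this image. Note that $p<0$ if $z\in\Z$. Since $C$ commutes with $f$, the vector $f^{-k}m$ is a generalized eigenvector of $fe$ with eigenvalue $(p-k)(\mu+1-p+k-2j)$. This is nonzero for $k\ge0$. Hence $f^{-k}m\in fe\,\C[fe]f^{-k}m$, and by induction $f^{-k}m\in N$ for all $k\geq0$. The vectors with the last property form a $U(\g)[f^{-1}]$-submodule of $\widetilde M$ contained in $N$. By (i), $\widetilde M$ is irreducible over $U(\g)[f^{-1}]$. So $N=\widetilde M$.

Suppose that $\mu-z\in\Z$. Choose $j_0\geq0$ so large that $\ell=\mu+1-j_0$ has negative real part. In total degree $\ell$ the coefficient in \eqref{lead} is $(\ell-j)(j_0-j)$. Therefore $e$ maps the part of $M$ with $j<j_0$ bijectively onto the corresponding part in degree $\ell-1$, and it maps the larger part $j\le j_0$ into the same space. So $e$ has a nonzero kernel on $M$. But $e$ is not nilpotent on $x_i^pv$ when $0\neq v\in V$ and $\operatorname{Re}p\ll0$. The vectors on which $e$ is nilpotent thus form a nonzero proper submodule. This proves (ii).

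\subsection{The case $|I|\ge2$}
Let $i=\min I$, $j=\max I$, and $F=[i,j]\cap\Z$. The module $M$ embeds in its Ore localization
$$M'=M[\partial_i^{-1},\partial_j^{-1}]=\C[x_n:n\notin F]\otimes M'_F.$$

\begin{lemma}\label{free}
$M'$ is a free module over $U(\n)=\C[e_n:n\in\Z]$, with a basis containing a vector space basis of $M'_F$.
\end{lemma}
\begin{proof}
Let $A=\C[\partial_m:m\in F][\partial_i^{-1},\partial_j^{-1}]$ and $a=\sum_{m\in F}\partial_mt^m\in A[t^{\pm1}]$. Filter $M'$ by the degree in the $x_n$, $n\notin F$. The associated graded space is $A[x_n:n\notin F]\otimes_AM'_F$. By \eqref{phi}, $-e_n$ acts on it by the linear form $\ell_n$ obtained from $t^na^2$ by substituting $t^m\mapsto x_m$ for $m\notin F$ and $t^m\mapsto0$ for $m\in F$.

The extreme coefficients of $a^2$ are invertible. By division with remainder, the $t^na^2$, $n\in\Z$, together with the $t^m$, $i\le m<2j-i$, form an $A$-basis of $A[t^{\pm1}]$. The last range contains $F$, because $i<j$. Hence the $\ell_n$ and the $x_m$, $j<m<2j-i$, are free generators of the polynomial $A$-algebra $A[x_n:n\notin F]$. So the associated graded space, and therefore $M'$, is freely generated by $\C[x_m:j<m<2j-i]\otimes M'_F$.
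\end{proof}

The lemma gives $M_F\cap\n M=0$ and $\bigcap_k\n^kM=0$. Index the homogeneous components $M_k$ of $M$ by integers, so that $f_n$ has degree $1$ and $e_n$ has degree $-1$. By the PBW theorem, $M^k=U(\n)M_{\ge k}$ is a $\g$-submodule, and
$$M^k\cap M_{k'}\subset\n^{k-k'}M\qquad(k'<k).$$
Since $\partial_i$ is injective, $M_F$ contains nonzero vectors of arbitrarily low degree. So each $M^k$ is proper. The $M^k$ form a chain with union $M$, and hence $M$ is not finitely generated. Also $\bigcap_kM^k=0$. On the other hand, every nonzero submodule meets every $M^k$, since $f_n$ is injective for $n\notin F$. An irreducible submodule would lie in all $M^k$, which is impossible. This proves (iii).

\begin{remark}\label{zero}
Let $J=K=0$. The proof of (iii) still applies. If $I\subset\{i\}$, the substitution $x_n\mapsto xt^{n-i}$ maps $M$ to $M_{\{i\}}\otimes\C[t^{\pm1}]$ and intertwines $f_n,h_n,e_n$ with $xt^{n-i}$, $-2x\partial t^n$, $-x\partial^2t^{n+i}$. It is nonzero and kills the multiples of $x_{i-1}x_{i+1}-x_i^2$. So $M$ is reducible. In particular, $J\ne0$ has to be assumed in \cite[Theorem 6.5(ii)]{FGM}.
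\end{remark}

\section{Proof of Theorem \ref{main2}}

Let $T=\fL/\p^0$. The form $\langle\,,\rangle$ induces a perfect pairing of free $R$-modules $\n\times T\to R$. The space $T_1$ of $\n$-invariants in $T$ consists of the loops with values in the span of the negative simple root vectors of $\s$. Write $T_1=\bigoplus_\alpha T_\alpha$, where $\h$ acts on $T_\alpha$ by $-\alpha$. The map $\xi\mapsto\xi\otimes t^j$ on $\s_j$, $0\le j<r$, gives isomorphisms of $B$-modules
\begin{equation}\label{triv}
\fL\cong\s\otimes R,\qquad \n\cong\s_+\otimes R,\qquad T\cong\bar\s\otimes R,\quad\text{where }\bar\s=\s/(\mathfrak t+\s_+).
\end{equation}

Let $\Lambda_k=R^{\otimes k}=\C[\tau_1^{\pm1},\dots,\tau_k^{\pm1}]$. It acts on $\fL^{\otimes k}$ and $T^{\otimes k}$. The element $\tau^n\xi$ acts on these spaces as $\sum_a\tau_a^n\xi^{(a)}$, where $\xi^{(a)}$ is the action on the $a$-th factor. By the Vandermonde determinant, the $\n$-invariants of $T^{\otimes k}$ are $T_1^{\otimes k}$.

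Fix a positive multiple $\nu$ of the sum of the positive roots of $\s$, and let $\cO_Y(\nu)$ be the very ample line bundle with fiber $\C_{-\nu}$. We take $\nu$ so large that the diagonal copy of $X$ in $Y\times Y$ is cut out, as a scheme, by sections of $\cO_Y(\nu)\boxtimes\cO_Y(\nu)$. Let $\cO(1)$ be the restriction of $\cO_Y(\nu)$ to $X$, and let $k_0$ be the height of $\nu$.

\subsection{Two spaces of tensors}

\begin{lemma}\label{tensors}
There are finite-dimensional $L$-submodules $E\subset\fL^{\otimes k_0}$ and $E'\subset\fL^{\otimes2k_0}$ with the following properties.
\begin{itemize}
\item[(i)] The image of $E$ in $T^{\otimes k_0}$ is a line $\C w\subset T_1^{\otimes k_0}$ with $\ul{\C w}=\cO(1)$. The resulting map $E^{\otimes p}\to\Gamma(\cO(p))$ is surjective for $p\gg0$.
\item[(ii)] The image of $E'$ in $T^{\otimes2k_0}$ is zero, and the map $\q\to\Hom(E',T^{\otimes2k_0})$ given by the action of $\g$ is injective.
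\end{itemize}
\end{lemma}
\begin{proof}
By Kostant's theorem on the normality of the nilpotent cone \cite{Ko}, the map $\Sym\s\to\Gamma(Y,\Sym\mathcal T_Y)$ is surjective, where $\mathcal T_Y$ is the tangent sheaf. The monomial of weight $-\nu$ in the negative simple root vectors spans a line in $\Sym^{k_0}\bar\s$ which defines a subbundle $\cO_Y(\nu)\subset\Sym^{k_0}\mathcal T_Y$. Lift $\Gamma(Y,\cO_Y(\nu))$ to an $\s$-submodule $E_0\subset\Sym^{k_0}\s\subset\s^{\otimes k_0}$. Its image $E$ under \eqref{triv} satisfies (i).

Let $E_0'\subset E_0\otimes E_0$ consist of the sections vanishing on the diagonal copy of $X$. It is $L$-stable and has zero image in $\bar\s^{\otimes2k_0}$. Since $\s[t^{\pm1}]=\bigoplus_{0\le j<r}t^j\fL$, the $\g$-module $\s[t^{\pm1}]^{\otimes2k_0}$ is a finite direct sum of copies of $\fL^{\otimes2k_0}$. Let $E'$ be the sum of the projections of $E'_0$ to these copies. Its image in $T^{\otimes2k_0}$ is zero, and so is that of $(\fl+\p)E'$.

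Conversely, suppose that $\xi\in\fL$ and that $\xi E'$ has zero image. Then $\xi E_0'$ has zero image in $\bar\s[t^{\pm1}]^{\otimes2k_0}$. Specialize $t$ to $t'\in\C^*$ in the first $k_0$ factors and to $t''\in\C^*$ in the others. We find that all sections in $E_0'$ have zero derivative at the base point of $Y\times Y$ along $(\xi(t'),\xi(t''))$. So this vector is tangent to the diagonal copy of $X$. Thus $\xi(t)$ is constant modulo $\mathfrak t+\s_+$, with value in the image of $\fl$. This means that $\xi\in\fl+\p$.
\end{proof}

\subsection{Induced sheaves}
Put $q_k=\prod_{a=1}^k(\tau-\tau_a)\in\Lambda_k\otimes R$. Let $\cC_k$ be the category of $\cO\otimes\Lambda_k$-modules $\cE$ with a linear action of $\ul\p$ such that $c$ and $q_k\ul{\p^0}$ act by zero, and $\cE$ is a union of subobjects coherent over $\cO\otimes\Lambda_k$. It is closed under subquotients, and $\cC_0$ is the category of $\cO$-modules. If $\cE\in\cC_k$ and $W$ is an $R$-linear $\p$-subquotient of $\fL$, then $\ul W\otimes\cE\in\cC_{k+1}$, with $\tau_{k+1}$ acting on $W$. Define the exact functor
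$$\cM(\cE)=(\cO\otimes U(\g))\otimes_{U(\ul\p)}(\cE\otimes V).$$
The tensor identity gives $\cM(\ul\fL\otimes\cE)=\fL\otimes\cM(\cE)$. For a $\Lambda_k$-linear $\p$-subquotient $W$ of $\fL^{\otimes k}$ and an $\cO$-module $\mathcal G$, we have
\begin{equation}\label{indD}
\cM(\ul W\otimes\mathcal G)=(\mathcal G\otimes_\cO D_\lambda)*M(W\otimes V).
\end{equation}

\begin{lemma}\label{serre}
Let $\cE$ be coherent over $\cO\otimes\Lambda_k$. For all sufficiently large $p$, the following holds for every object $\cE'$ of any $\cC_{k'}$.
\begin{itemize}
\item[(i)] If $\cE'$ is, as an $\cO$-module, a direct sum of copies of $\cE(p)$, then $H^i(X,\cM(\cE'))=0$ for $i>0$.
\item[(ii)] If $\cE'$ is, as an $\cO$-module, a direct sum of copies of $\cO(p)$, then $\Gamma(\cE')\otimes V$ generates the $\g$-module $\Gamma(\cM(\cE'))$.
\end{itemize}
\end{lemma}
\begin{proof}
The PBW filtration of $\cM(\cE')$ has associated graded sheaf $\Sym\ul T\otimes\cE'\otimes V$. So it is enough that $\Sym\ul T\otimes\cE(p)$ have no higher cohomology and that $\Sym\fL\otimes\Gamma(\cO(p))\to\Gamma(\Sym\ul T(p))$ be surjective. By \eqref{triv} and the Cauchy formula, these are statements about the Schur functors of $\s$ and $\ul{\bar\s}$. All the nonzero ones already occur if $R$ is replaced by a vector space of dimension $\dim\s$. After this replacement, both statements follow from Serre's vanishing theorem on $X\times\operatorname{Spec}(\Lambda_k\otimes\Sym(\s^{\oplus\dim\s}))$.
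\end{proof}

\subsection{Descent}
Fix $k$ and write $q=q_k$. For a $\Lambda_k\otimes U(\g)$-module $Q$, define
$$a_n:\fL\otimes Q\to Q,\qquad \xi\otimes m\mapsto(\tau^nq\xi)m.$$
Call an element of $\fL\otimes Q$ \emph{negligible} if it is killed by $a_n$ for all $n\gg0$.

Let $\cE\in\cC_k$. Inside $\fL\otimes\cM(\cE)$ we have
\begin{equation}\label{negl}
\begin{aligned}
&a_n\zeta=0\ \text{ for }n\gg0, &&\text{if $\zeta$ is a local section of }\cM(\ul{\p^0}\otimes\cE),\\
&a_{-n}\zeta=0\ \text{ for }n\gg0, &&\text{if $\zeta$ is a local section of }\cM(\ul\n\otimes\cE).
\end{aligned}
\end{equation}
Indeed, this holds for sections of $\ul{\p^0}\otimes\cE\otimes V$ and $\ul\n\otimes\cE\otimes V$, because $q\ul{\p^0}$ kills $\cE$, $V$ is smooth, and $\n V=0$. It extends to the $\g$-modules they generate, since $a_n$ commutes with a given element of $\g$ up to a central term, which vanishes on a given section for $|n|\gg0$. Using a finite \v Cech cover, we see that \eqref{negl} also holds for cohomology classes.

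Put $\epsilon_\alpha=K$ if $K\ne0$, and $\epsilon_\alpha=(\lambda,\alpha)$ if $K=0$. These numbers are nonzero. Define a $\p$-invariant pairing
$$\kappa:\n\times T_1\to\Lambda_k,\qquad \kappa(\xi,\xi')=\epsilon_\alpha\big(q^2\langle\xi,\xi'\rangle\big)_0\quad\text{for }\xi'\in T_\alpha.$$
For a subobject $\cS\subset\ul{T_1}\otimes\cE$ in $\cC_{k+1}$, let $\cS^\flat\in\cC_k$ be the image of the contraction $\kappa:\ul\n\otimes\cS\to\cE$. Since $q$ is monic and $\langle\,,\rangle$ is perfect,
\begin{equation}\label{flat}
\cS\ne0\ \Longrightarrow\ \cS^\flat\ne0,\qquad\qquad(\ul{T_\alpha}\otimes\cE)^\flat=\cE.
\end{equation}
Let $\widetilde\cS$ be the preimage of $\cS$ in $\ul\fL\otimes\cE$.

\begin{lemma}\label{descent}
Let $i\ge0$, and assume that $H^{i+1}(X,\cM(\cdot))$ vanishes on all the categories $\cC_{k'}$. Write $H(\cdot)=H^i(X,\cM(\cdot))$. Let $\psi:H(\cE)\to Q$ be a homomorphism of $\Lambda_k\otimes U(\g)$-modules. If the image of $H(\widetilde\cS)$ in $\fL\otimes Q$ consists of negligible elements, then $\psi$ kills the image of $H(\cS^\flat)$.
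\end{lemma}
\begin{proof}
Let $\zeta\in H(\ul\n\otimes\widetilde\cS)$ have image $\sum\xi\otimes\xi'\otimes m$ in $\fL\otimes\fL\otimes Q$. The hypothesis and the second line of \eqref{negl} give, for $n\gg0$,
$$\sum\xi\otimes(\tau^nq\xi')m=0,\qquad \sum\xi'\otimes(\tau^{-n}q\xi)m=0.$$
Apply $a_{-n}$ to the first equality and $a_n$ to the second, and subtract:
$$0=\sum[\tau^{-n}q\xi,\tau^nq\xi']m=\sum[q\xi,q\xi']m-nrK\sum\big(q^2\langle\xi,\xi'\rangle\big)_0m.$$
As $n$ is an arbitrary large integer, both terms on the right vanish.

Define $\beta:\fL\otimes\fL\otimes\cM(\cE)\to\cM(\cE)$ by
$$\beta(\xi\otimes\xi'\otimes m)=\begin{cases}K\big(q^2\langle\xi,\xi'\rangle\big)_0m,&K\ne0,\\ [q\xi,q\xi']m,&K=0.\end{cases}$$
In both cases $\beta$ is $\g$-linear. It agrees with $\kappa$ on $\ul\n\otimes\widetilde\cS\otimes V$. This is clear for $K\neq0$. For $K=0$, the element $q^2[\xi,\xi']$ lies in $q^2\ul{\p^0}$, so it kills $\cE$, and by invariance of the form it acts on $V$ by $\kappa(\xi,\xi')$. Hence $\beta$ restricts to $\cM(\kappa)$ on $\cM(\ul\n\otimes\widetilde\cS)$, and we have proved that $\psi(H(\kappa)\zeta)=0$.

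It remains to see that $H(\kappa):H(\ul\n\otimes\widetilde\cS)\to H(\cS^\flat)$ is surjective. Before taking the constant term, the contraction is a morphism $\ul\n\otimes\widetilde\cS\to R\otimes\cE$ in $\cC_{k+2}$, with both new variables acting on $R$ as $\tau$. The constant term map from its image onto $\cS^\flat$ is a morphism in $\cC_k$. By assumption, $H$ preserves surjections in both categories.
\end{proof}

\subsection{Exactness}

\begin{proposition}\label{vanish}
We have $H^i(X,\cM(\cE))=0$ for all $i>0$ and $\cE\in\cC_k$.
\end{proposition}
\begin{proof}
We use descending induction on $i$, starting above $\dim X$, and the notation of Lemma \ref{descent}. Suppose that $H(\cS)=0$ for $\cS=\ul{T_\alpha}\otimes\cE$. Then $H(\ul{\p^0}\otimes\cE)\to H(\widetilde\cS)$ is surjective. By \eqref{negl}, the lemma applies to the identity map of $H(\cE)$, and \eqref{flat} gives $H(\cE)=0$.

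Cohomology commutes with direct limits, so we may assume that $\cE$ is coherent over $\cO\otimes\Lambda_k$. Write $p\nu$ as a sum of simple roots, with restrictions $\alpha_1,\dots,\alpha_m$. As an $\cO$-module, $\ul{T_{\alpha_m}}\otimes\dots\otimes\ul{T_{\alpha_1}}\otimes\cE$ is a direct sum of copies of $\cE(p)$. For $p\gg0$, $H$ vanishes on it by Lemma \ref{serre}(i). Now remove the factors one at a time.
\end{proof}

Every $\cF$ is a quotient of $\cF\otimes_\cO D_\lambda$. By \eqref{indD} and descending induction on the degree, all the sheaves $\cF*M(W\otimes V)$ with $W$ as in \eqref{indD} have no higher cohomology. This proves the exactness in Theorem \ref{main2}. Put
$$\Gamma_k=\Gamma\big(\cF*M(T^{\otimes k}\otimes V)\big).$$
By \eqref{c1} and the tensor identity, we get exact sequences
\begin{equation}\label{seq}
0\to\Gamma\big(\cF*M(\p^0\otimes T^{\otimes k}\otimes V)\big)\to\fL\otimes\Gamma_k\to\Gamma_{k+1}\to0.
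\end{equation}
The left term consists of negligible elements, by \eqref{indD} and \eqref{negl}. By \eqref{c1} and \eqref{filt}, $\Gamma_k$ contains
$$\Gamma_k^0=\Gamma(\ul{T^{\otimes k}}\otimes\cF)\otimes V.$$
If $\cF\ne0$, then $\Gamma^0_{pk_0}\supset\Gamma(\cF(p))\otimes V\ne0$ for large $p$. So $\Gamma_0\ne0$ by \eqref{seq}. Together with exactness, this shows that the map on submodules in Theorem \ref{main2} is injective.

\subsection{Submodules}

\begin{proposition}\label{sub}
Every nonzero $\g$-submodule $N\subset\Gamma_0$ contains $\Gamma(\cF'*M(V))$ for some nonzero $D_\lambda$-submodule $\cF'\subset\cF$.
\end{proposition}
\begin{proof}
Let $N_k\subset\Gamma_k$ be the image of $\fL^{\otimes k}\otimes N$. It is a $\Lambda_k\otimes U(\g)$-submodule. Say that a subobject $\cS\subset\ul{T_1^{\otimes k}}\otimes\cF$ in $\cC_k$ is \emph{absorbed} if the natural map $\Gamma(\cM(\cS))\to\Gamma_k$ has image in $N_k$. We construct a nonzero absorbed sheaf for some $k$ and then descend to $k=0$.

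\emph{Step 1: some $N_k$ meets $\Gamma_k^0$.}
Let $0\ne\zeta\in N_k$ be a section of $\cF*F_j$, with $j$ minimal for this section, and suppose that $j>0$. Put $W=T^{\otimes k}\otimes V$. The tensor identity sends $\theta\otimes\xi_1\cdots\xi_jv$, where $\theta\in E'$ and $v\in W$, to
$$\xi_1\cdots\xi_j(\theta\otimes v)-\sum_a\xi_1\cdots\widehat{\xi_a}\cdots\xi_j(\xi_a\theta\otimes v)+\text{terms of lower order}.$$
The first term vanishes in $M(T^{\otimes2k_0}\otimes W)$. As $E'$ is $\fl$-stable, we obtain an $\fl$-map $E'\otimes F_j\to F_{j-1}$. Up to sign, the map on the quotients \eqref{filt} is induced by the composition
$$\Sym^j\q\to\Sym^{j-1}\q\otimes\q\to\Sym^{j-1}\q\otimes\Hom(E',T^{\otimes2k_0}).$$
This is injective by Lemma \ref{tensors}(ii). The corresponding map of sheaves is locally split, so it stays injective after tensoring with $\cF\otimes\ul W$. Hence some $\theta\otimes\zeta$ has a nonzero image in $N_{k+2k_0}$, which is a section of $\cF*F_{j-1}$. By induction we obtain a nonzero $\zeta\in N_k\cap\Gamma_k^0$ for some $k$.

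\emph{Step 2: passing to $\n$-invariants.}
The algebra $\n$ acts nilpotently on $T^{\otimes k}$. Let $j\geq0$ be maximal such that $\ul{\n^{\otimes j}}$, acting by products, does not kill $\zeta$. Choose $m\geq0$ and $u\in\Gamma(\ul{\n^{\otimes j}}(m))$ with $u\zeta\ne0$. Then $u\zeta$ is killed by $\ul\n$, so it is a section of $\ul{T_1^{\otimes k}}\otimes\cF(m)\otimes V$.

Take $p\gg0$ and put $k'=k+pk_0$, $p'=p-m$. Consider the $\Lambda_{k'}\otimes U(\fH)$-modules
$$\Xi=\Hom\big(\cO(p'),\ul{T_1^{\otimes k'}}\otimes\cF\big)\qquad\text{and}\qquad\Xi\otimes V.$$
Let $\Theta\subset\Xi\otimes V$ consist of the maps sending $\Gamma(\cO(p'))$ into $N_{k'}$. We claim that the nonzero element $w^{\otimes p}\otimes u\zeta$ lies in $\Theta$. By Lemma \ref{tensors}(i), $\Gamma(\cO(p))w^{\otimes p}\otimes\zeta\subset N_{k'}$. For $\phi\in\Gamma(\cO(p'))$, write $\phi u=\sum u_b\otimes\phi_b\in\g^{\otimes j}\otimes\Gamma(\cO(p))$. Since $\n$ kills $w$,
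$$\phi\,w^{\otimes p}\otimes u\zeta=\sum u_b(\phi_bw^{\otimes p}\otimes\zeta)\in N_{k'}.$$
Here the computation takes place in $\cM(\ul{T^{\otimes k'}}\otimes\cF)$, where $\g$ acts $\cO$-linearly.

\emph{Step 3: a nonzero absorbed sheaf.}
The space $\Theta$ is $\Lambda_{k'}$-stable. By \eqref{triv}, $H^1(X,\ul\n(p'))=0$ for large $p$. So every element of $\fH\otimes\Gamma(\cO(p'))$ lifts to $\Gamma(\ul\p(p'))\subset\g\otimes\Gamma(\cO(p'))$. The computation of Step 2 then shows that $\Theta$ is $\fH$-stable.

Let $\xi\in\fH\cap\fL$ and $\theta\in\Theta$. As $V$ is smooth, the vectors $((\tau^n\xi)\otimes1)\theta$ lie in $\Theta$ for $n\gg0$. They satisfy the linear recurrence given by $q_{k'}$, whose constant term is invertible. Hence they lie in $\Theta$ for all $n$. So $\Theta$ is stable under the actions of $\fH$ on the two factors separately. Since $V$ is irreducible with $\operatorname{End}_\fH V=\C$, we get $\Theta=\Theta_0\otimes V$ for a nonzero $\Lambda_{k'}\otimes U(\fH)$-submodule $\Theta_0\subset\Xi$.

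Let $\cE'=\cO(p')\otimes\Theta_0$, with $\ul\p$ acting through $\ul\p/\ul\n=\cO\otimes\fH$. This is an object of $\cC_{k'}$. Let $\cS\ne0$ be the image of the evaluation map $\cE'\to\ul{T_1^{\otimes k'}}\otimes\cF$. By Lemma \ref{serre}(ii), $\Gamma(\cM(\cE'))$ maps into $N_{k'}$. By Proposition \ref{vanish}, it surjects onto $\Gamma(\cM(\cS))$. Thus $\cS$ is absorbed.

\emph{Step 4: descent.}
Let $\cS\subset\ul{T_1^{\otimes(k+1)}}\otimes\cF$ be nonzero and absorbed. Put $\cE=\ul{T_1^{\otimes k}}\otimes\cF$ and $Q=\Gamma_k/N_k$. The image of $\Gamma(\cM(\widetilde\cS))$ in $\fL\otimes\Gamma_k$ maps into $N_{k+1}$. So it lies in the sum of $\fL\otimes N_k$ and the left term of \eqref{seq}, and its image in $\fL\otimes Q$ consists of negligible elements. By Lemma \ref{descent} with $i=0$, the sheaf $\cS^\flat$ is absorbed. It is nonzero by \eqref{flat}.

Repeating this, we reach a nonzero absorbed $\cO$-submodule $\cS\subset\cF$. Let $\cF'=\cS D_\lambda$. By \eqref{indD} and exactness, $\Gamma(\cM(\cS))$ surjects onto $\Gamma(\cF'*M(V))$, which therefore lies in $N$.
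\end{proof}

To finish the proof of Theorem \ref{main2}, let $N$ be any submodule of $\Gamma_0$. Since our functor is exact and commutes with direct sums, there is a largest $\cF'\subset\cF$ with $\Gamma(\cF'*M(V))\subset N$. Proposition \ref{sub}, applied to $\cF/\cF'$, shows that equality holds.

\section{Twisted localization of imaginary Verma modules}

Let $V$ be nondegenerate, and let $\Sigma=\{\gamma_1,\dots,\gamma_s\}$ be a set of roots of $\n$ with commuting root vectors whose span does not contain $\delta$. Choose $m>0$ and $\chi\in\h$ such that $md+\chi$ has integral eigenvalues and is killed by all $\gamma_j$. Regrading by this element presents $\g$ as in Section 2, with another $\sigma$ and with the same $\n$ and $\fH$ (cf.\ \cite[Chapter 8]{Kac}). So we may assume that $\Sigma$ consists of roots of $\fl$.

For a module $P$ over the Weyl algebra in $x_1,\dots,x_s$, the formulas
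$$p\cdot a_j=\partial_jp,\qquad p\cdot\partial/\partial a_j=x_jp$$
define a right $D$-module on $\mathbb A^s$. Let $\cF_P$ be its direct image under the embedding $a\mapsto\exp(\sum a_jf_{\gamma_j})B$ of $\mathbb A^s$ in $X^\circ\subset X$. Here $D_\lambda$ is trivialized on $X^\circ$ by means of $L_-$.

Let $h_1,\dots,h_l$ be the simple coroots of $\fl$, and let $v_1,\dots,v_l$ be highest weight vectors of the fundamental modules of $[\fl,\fl]$. Define
$$\Pi_i=\operatorname{conv}\{\mathbf n\in\Z_{\ge0}^s: f_{\gamma_1}^{n_1}\cdots f_{\gamma_s}^{n_s}v_i\ne0\},\qquad \Pi=\Pi_1+\dots+\Pi_l.$$
For $\eta\in\Z^s$ put $m_i(\eta)=\max\{\eta\cdot\mathbf n:\mathbf n\in\Pi_i\}$.

\begin{theorem}\label{main3}
In this setting the following statements hold.
\begin{itemize}
\item[(i)] The lattice of submodules of $P\otimes_\Sigma M(V)$ is isomorphic to that of $\cF_P$. In particular, $\cD^z_\Sigma M(V)$ has finite length for every $z\in\C^s$.
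\item[(ii)] Let $\Sigma$ be linearly independent. Then $\cD_\Sigma^zM(V)$ is irreducible if and only if
$$e_\eta:=\eta\cdot z-\sum_im_i(\eta)\lambda(h_i)\notin\Z$$
for the primitive outer normal $\eta$ of every facet of $\Pi$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $\Gamma(X^\circ,\cF_P)=P\otimes_{\C[f_{\gamma_1},\dots,f_{\gamma_s}]}U(\fl_-)$. Since $\ul{M(V)}$ is locally free over $D_\lambda$, convolution commutes with the direct image from $X^\circ$. So \eqref{c2} gives $\Gamma(\cF_P*M(V))=P\otimes_\Sigma M(V)$, and the pointwise action of $\g$ becomes \eqref{tw}. Now apply Theorem \ref{main2}. For a twisted localization, $\cF_P$ is holonomic and so has finite length.

(ii) The polytope $\Pi$ lies in the positive orthant and contains the unit simplex. Its coordinate facets give the conditions $z_j\notin\Z$. If one of them fails, then $P$, and hence $\cF_P$, is reducible. So assume that they hold. Then $\cF_P$ is the direct image of a regular rank one connection $\mathcal L$ on the torus $Z=(\C^*)^s\subset X$, and $a_j\partial/\partial a_j$ acts on $\mathcal L$ with eigenvalues in $z_j+\Z$. Thus $\cF_P$ is irreducible if and only if it has no composition factor supported in $\bar Z\setminus Z$.

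As $\Sigma$ is linearly independent, $Z$ is an orbit of the maximal torus of $B$, and the nonzero vectors $f^{\mathbf n}v_i$ have distinct weights. So the Pl\"ucker coordinates on $Z$ are the corresponding monomials $a^{\mathbf n}$. Hence $\bar Z$ is a toric variety, possibly not normal, with polytope $\Pi$. Let $O_\eta\subset\bar Z$ be the orbit corresponding to the facet with normal $\eta$.

Take a vertex $\sum\mathbf n_i$ of this facet, with $\mathbf n_i\in\Pi_i$. Then $\eta\cdot\mathbf n_i=m_i(\eta)$. The vertex corresponds to a torus fixed point $gB$, and the charts $gX^\circ$ obtained in this way cover $\bar O_\eta$. On $Z$, the trivializations of $D_\lambda$ over $X^\circ$ and $gX^\circ$ differ by conjugation by $\prod_ia^{\lambda(h_i)\mathbf n_i}$. In the trivialization over $gX^\circ$, the vector field $\vartheta=\sum\eta_ja_j\partial/\partial a_j$ therefore acts on $\mathcal L$ with eigenvalues in $e_\eta+\Z$.

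Each root coordinate $u_\beta$ on $gX^\circ$ restricts on $Z$ to zero or to a multiple of a monomial. By Kashiwara's lemma we may discard those restricting to zero. On the remaining affine space, $\vartheta$ extends to $\sum c_\beta u_\beta\partial/\partial u_\beta$ with $c_\beta\in\Z$. It acts on the sections of $\cF_P$ with eigenvalues in $e_\eta+\Z$. The coordinates with $c_\beta\ne0$ vanish on $O_\eta$, so $\vartheta$ has integral eigenvalues on any $D$-module supported on $\bar O_\eta$. A composition factor supported in $\bar Z\setminus Z$ has irreducible support, which lies in some $\bar O_\eta$. Hence there is no such factor if all $e_\eta\notin\Z$.

Conversely, let $e_\eta\in\Z$. Remove from $X$ all orbits of $\bar Z$ other than $Z$ and $O_\eta$. The normalization of $Z\cup O_\eta$ is $\mathbb A^1\times(\C^*)^{s-1}$, and $\mathcal L$ has trivial monodromy around its boundary divisor. So the direct image of $\mathcal L$ to the normalization has length two. Direct image under a finite map is exact and faithful on holonomic modules. Hence $\cF_P$ is reducible.
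\end{proof}

\begin{corollary}\label{one}
Let $\gamma$ be any root of $\n$, and let $\mu$ be the scalar by which its coroot acts on $V$.
\begin{itemize}
\item[(i)] The length of $\cD_\gamma^zM(V)$ is one plus the number of integers in the list $z,\ z-\mu$.
\item[(ii)] The module $\cD_\gamma M(V)/M(V)$ is irreducible if $\mu\notin\Z$, and has length two if $\mu\in\Z$.
\end{itemize}
\end{corollary}
\begin{proof}
Choose the regrading so that $\pm\gamma$ are the only roots of $\fl$. Then $X=\mathbb P^1$. On $\mathbb A^1$, the module $\cF_P$ for $P=x^z\C[x^{\pm1}]$ has the same length as $P$. Near infinity it is the direct image of a regular rank one connection with exponent $z-\mu$. This adds one composition factor exactly when $z-\mu\in\Z$. For (ii), take $P=\C[x^{\pm1}]/\C[x]$.
\end{proof}

For $A_1^{(1)}$ and $f_\gamma=f_i$ we have $\mu=J-iK$. The corollary shows that the modules $M_{i,S}$ ($K\ne0$) and $M_i$ ($K=0$, $J\ne0$) of \cite{FGM} have length two whenever they are reducible.

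\begin{remark}
Let $\g$ be of type $A_2^{(1)}$, and take $\gamma_1=\alpha_1+m\delta$, $\gamma_2=\alpha_1+\alpha_2+n\delta$. Let $\mu_1,\mu_2$ be the scalars by which their coroots act on $V$. The polytope $\Pi$ is the trapezoid with vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,2)$. So $\cD^z_\Sigma M(V)$ is irreducible if and only if none of
$$z_1,\qquad z_2,\qquad z_1-\mu_1,\qquad z_1+z_2-\mu_2$$
is an integer. In contrast, two roots of $A_1^{(1)}$ always have $\delta$ in their span, and Theorem \ref{main1}(iii) shows that the hypothesis on $\delta$ in Theorem \ref{main3} cannot be dropped.
\end{remark}

\end{document}
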